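# A COUNTEREXAMPLE TO LAVER'S WELL-ORDERING CONJECTURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove Laver's conjecture that the braids acting on a given finite sequence in the free left self-distributive system are well ordered by the Dehornoy order. We also show that the left divisors of an element of that system need not be well ordered by iterated left division.

Key words: self-distributivity, free algebras, braid ordering, well-ordering.

MSC 2020: 20N02, 20F36, 20F60, 08B20.

&nbsp;

For some identities, a solution of the word problem comes with a way of comparing terms. Write $u\sqsubset v$ if $v=(\dots(u*w_1)\dots)*w_k$ for some $k\ge1$. On the free system of rank one, this relation is a linear order both for left self-distributivity
$$x*(y*z)=(x*y)*(x*z) \tag{LD}$$
[9], [2], and for the central duplication identity studied by Dehornoy in [4]. In the case of (LD), it is also the origin of the Dehornoy order of braids. It is not a well-order, and one would like to know which of its parts are well ordered.

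Let $\mathcal A$ be the free LD-system on one generator $x$. The rule
$$(\dots,u_i,u_{i+1},\dots)\bullet\sigma_i=(\dots,u_i*u_{i+1},u_i,\dots)$$
defines a partial action of the braid group $B_n$ on $\mathcal A^n$, and on the $n$th power of any left cancellative LD-system. The action is partial because applying $\sigma_i^{-1}$ requires a division. Let $D(\vec u)$ be the set of braids having an expression that can be applied to $\vec u$ letter by letter. It contains the monoid $B_n^+$ of positive braids.

Laver [10] proved that the Dehornoy order well orders $B_n^+$, and Burckel [1] found the order type. Laver conjectured that the whole of $D(\vec u)$ is always well ordered. The conjecture, also stated for sequences of arbitrary braids, is discussed in [7, Chap. XVI], [5] and [6, Sec. 3]. A companion question asks whether the left divisors of an element $w$ of $\mathcal A$, that is, the elements $u$ such that $u*v=w$ for some $v$, are well ordered by $\sqsubset$. For earlier work on left division and on this question, see Laver and Miller [11], [12] and Miller [13].

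We answer both questions in the negative. Put $x^{[1]}=x$ and $x^{[n+1]}=x*x^{[n]}$.

**Proposition.** *Assume $n\ge5560$.*

*(i) There are braids $\gamma,\beta,\delta$ in $B_n$ such that all the braids $\gamma\beta^k\delta$ with $k\ge0$ belong to $D(x,\dots,x)$, and*
$$\gamma\delta>\gamma\beta\delta>\gamma\beta^2\delta>\cdots$$
*in the Dehornoy order. Hence $D(u,\dots,u)$ is not well ordered, for any element $u$ of any left cancellative LD-system.*

*(ii) The left divisors of $x^{[n+1]}$ in $\mathcal A$ include an infinite $\sqsubset$-descending sequence.*

The construction is explicit, and no machine computation is used. In Sec. 1, we associate with every finite sequence of elementary substitutions a braid all of whose positive powers act on one sequence. In Sec. 2, we represent the elements of $\mathcal A$ by endomorphisms of a linearly ordered free group. In Sec. 3, we compute these endomorphisms after certain substitutions called sweeps. In Sec. 4, we construct two sweeps, each of which pushes a base point lower than the other one did. In Sec. 5, we alternate them and obtain the descending sequences.

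## 1. Returning along a path

We recall some results of [2], also presented in [3] and [6]. Let $\mathrm{sh}$ be the endomorphism of $B_\infty$ that maps $\sigma_i$ to $\sigma_{i+1}$. The operation
$$u*v=u\,\mathrm{sh}(v)\,\sigma_1\,\mathrm{sh}(u)^{-1}$$
makes $B_\infty$ a left cancellative LD-system. The subsystem generated by the trivial braid is free. We identify it with $\mathcal A$, and call its elements *special braids*.

The relation $g<g'$ means that $g^{-1}g'$ has a nonempty expression in which the generator of least index occurs only positively. This is the Dehornoy order. It is linear and invariant under left multiplication, and its restriction to $\mathcal A$ is $\sqsubset$.

For a sequence of braids, put $\Pi(u_1,\dots,u_n)=u_1\,\mathrm{sh}(u_2)\cdots\mathrm{sh}^{n-1}(u_n)$. The equality $(u*v)\,\mathrm{sh}(u)=u\,\mathrm{sh}(v)\,\sigma_1$ gives
$$\Pi(\vec u\bullet\beta)=\Pi(\vec u)\,\beta \tag{1.1}$$
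whenever the left side is defined. We write $\vec u\sim\vec v$ if $\vec v=\vec u\bullet\beta$ for some $\beta$. This is an equivalence relation, compatible with concatenation.

**Definition.** Fix a finite alphabet $I$. A *state* is a family $t=(t_i)_{i\in I}$ in $\mathcal A$. A *step* is a pair $(i,K)$ with $i\in I$ and $K\subseteq I\setminus\{i\}$. It acts on $t$ by replacing $t_j$ with $t_i*t_j$ for each $j$ in $K$. The element $t_i$ is its *actor*. The *complement* of $(i,K)$ is the step $(i,I\setminus(K\cup\{i\}))$.

A *path* $\pi$ is a finite sequence of steps, applied from left to right, and $t\pi$ is the resulting state. If $w_1,\dots,w_m$ are the successive actors, the *trace* is
$$\mathrm{tr}(t,\pi)=(w_m,\dots,w_1).$$
The *return* $\bar\pi$ consists of the complements of the steps of $\pi$, in reverse order.

Steps are the LD-counterparts of partial conjugations of a free group, where a step followed by its complement is an inner automorphism.

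**Lemma 1.1.** *Put $T=\mathrm{tr}(t,\pi)$ and $t'=t\pi\bar\pi$. Then*
$$T\sim\mathrm{tr}(t\pi,\bar\pi),\qquad\text{and}\qquad (T,t_j)\sim(t'_j,T)\ \text{ for every } j\in I.$$
*These equivalences are realized by braid words that do not depend on $t$.*

*Proof.* We use induction on the length of $\pi$. The case of the empty path is trivial. Assume $\pi=(i,K)\pi_0$, and put
$$s=t(i,K),\qquad s'=s\pi_0\bar\pi_0,\qquad T_0=\mathrm{tr}(s,\pi_0).$$
Then $T=(T_0,t_i)$, $s_i=t_i$, and $t'$ is obtained from $s'$ by the complement of $(i,K)$. The induction hypothesis gives
$$T\sim(s'_i,T_0)\sim\bigl(s'_i,\mathrm{tr}(s\pi_0,\bar\pi_0)\bigr)=\mathrm{tr}(t\pi,\bar\pi).$$
For the second assertion there are three cases. For $j=i$, we have
$$(T,t_i)\sim(s'_i,T_0,t_i)=(t'_i,T).$$
For $j\in K$, we have $s_j=t_i*t_j$ and $t'_j=s'_j$, hence
$$(T,t_j)=(T_0,t_i,t_j)\sim(T_0,s_j,t_i)\sim(s'_j,T_0,t_i)=(t'_j,T).$$
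Otherwise, we have $s_j=t_j$ and $t'_j=s'_i*s'_j$, hence
$$(T,t_j)=(T_0,s_i,s_j)\sim(s'_i,s'_j,T_0)\sim(t'_j,s'_i,T_0)\sim(t'_j,T).$$
None of the words used depends on $t$. ∎

**Proposition 1.2.** *For every path $\pi$ of length $n$, there is a braid $\beta_\pi$ in $B_n$ such that*
$$\mathrm{tr}(t,\pi)\bullet\beta_\pi=\mathrm{tr}(t\pi\bar\pi,\pi)$$
*for every state $t$. In particular, $\beta_\pi^k$ belongs to $D(\mathrm{tr}(t,\pi))$ for every $k\ge0$.*

*Proof.* Apply Lemma 1.1 to $(t,\pi)$, and then to $(t\pi,\bar\pi)$, noting that the return of $\bar\pi$ is $\pi$. ∎

For instance, for $I=\{1,2\}$ and $\pi=(1,\{2\})(2,\{1\})$, we obtain $\beta_\pi=\sigma_1^2$. Our task is to find a path for which a conjugate of $\beta_\pi$ is smaller than $1$.

## 2. Special braids as endomorphisms

Let $F$ be the free group based on $e_0,e_1,e_2,\dots$. We identify its elements with reduced words, and write $w\triangleright v$ for $wvw^{-1}$. For $i\ge0$, let $\sigma_i$ act by Artin's formulas
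$$\sigma_i(e_i)=e_i\triangleright e_{i+1},\qquad\sigma_i(e_{i+1})=e_i,\qquad\sigma_i(e_j)=e_j\ \text{ for } j\ne i,i+1.$$
Products act by composition of maps, the rightmost factor first. The group $B_\infty=\langle\sigma_1,\sigma_2,\dots\rangle$ fixes $e_0$. The use of this action for studying special braids goes back to Larue [8].

We need the Nielsen–Thurston order, for which we refer to Short and Wiest [14]. Arrange the letters and an end-of-word symbol $\#$ in the cyclic order
$$e_0,\ e_0^{-1},\ e_1,\ e_1^{-1},\ \dots,\ \#.$$
Let $w,w'$ be distinct nonempty reduced words, and let $v$ be their longest common prefix. Read the cyclic order starting just after the inverse of the last letter of $v$, or just after $\#$ if $v$ is empty. We put $w>w'$ if the symbol that follows $v$ in $w\#$ comes before the one that follows $v$ in $w'\#$.

**Lemma 2.1.** *This is a linear order on $F\setminus\{1\}$, with the following properties.*

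*(i) If $w$ begins with $e_i^{\pm1}$, $w'$ begins with $e_j^{\pm1}$, and $i<j$, then $w>w'$.*

*(ii) The words with a given nonempty prefix form a convex set.*

*(iii) Each $\sigma_i$ is order preserving, and $\sigma_i(w)\ge w$ for every $w$.*

*(iv) For $g,g'$ in $B_\infty$, the relation $g(e_1)<g'(e_1)$ implies $g<g'$.*

*Proof.* The order is lexicographic, which gives linearity, (i) and (ii).

For (iii), view $\langle e_0,\dots,e_N\rangle$ as the fundamental group of a disk with $N+1$ punctures in a row. The base point is at the bottom of the boundary, and $e_i$ goes clockwise around puncture $i$. Cut the disk vertically from each puncture to the top. The two sides of each cut, and the base point, occur around the resulting domain in the above cyclic order. So our order is that of the lifts of the base point along the boundary circle of the compactified universal cover, cut at the initial lift. By [14, Props. 2.2 and 2.4, and proof of Cor. 2.5], braids preserve this order, and a half-twist moves all points weakly in the same direction. The direction is given by $\sigma_i(e_{i+1})=e_i>e_{i+1}$.

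For (iv), assume $g'\le g$. Then $g'^{-1}g$ has an expression without $\sigma_1^{-1}$. By (iii), each letter of that expression maps $\{w: w\ge e_1\}$ into itself. Hence $g(e_1)\ge g'(e_1)$. ∎

**Definition.** Let $S$ be the endomorphism of $F$ given by $S(e_0)=e_1^{-1}e_0e_1$ and $S(e_i)=e_{i+1}$ for $i\ge1$. For a special braid $u$, we put
$$f_u=u\circ S,\qquad c(u)=u(e_1).$$
We also put $\xi_r=S^r(e_0)=(e_1\cdots e_r)^{-1}\triangleright e_0$. For $r\ge1$, this word begins with $e_r^{-1}$.

**Lemma 2.2.** *Let $u,v,u_1,\dots,u_n$ be special braids.*

*(i) The map $f_u$ is injective and order preserving, and $f_u(w)\le w$ for every $w\neq1$.*

*(ii) We have*
$$f_{u*v}\,f_u=f_u\,f_v, \tag{2.1}$$
$$f_{u*v}(c(u))=c(u),\qquad c(u*v)=c(u)\triangleright f_u(c(v)). \tag{2.2}$$

*(iii) For $g=\Pi(u_1,\dots,u_n)$ and $1\le r\le n$, we have*
$$g(e_r)=f_{u_1}\cdots f_{u_{r-1}}(c(u_r)),\qquad g(\xi_r)=f_{u_1}\cdots f_{u_r}(e_0). \tag{2.3}$$

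*Proof.* (i) Put $\rho_N=\sigma_1^{-1}\cdots\sigma_N^{-1}$. For $u$ in $B_N$ we have $\mathrm{sh}(u)\rho_N=\rho_Nu$, hence
$$(u*v)\,\rho_N=u\,\mathrm{sh}(v\rho_{N-1})\,u^{-1}.$$
By induction on terms, for $u$ special and $N$ large, $u\rho_N$ is a product of conjugates of inverses of generators. On $\langle e_0,\dots,e_N\rangle$, the map $S$ agrees with $\sigma_0^{-2}\rho_N$, so $f_u$ agrees with $(u\sigma_0^{-2}u^{-1})(u\rho_N)$. We conclude by Lemma 2.1(iii).

(ii) We have $Su=\mathrm{sh}(u)S$ and $\sigma_1S^2=S^2$. Therefore
$$f_{u*v}f_u=u\,\mathrm{sh}(v)\,\sigma_1S^2=uSvS=f_uf_v.$$
As shifted braids fix $e_1$, we also find
$$f_{u*v}(c(u))=u\,\mathrm{sh}(v)\sigma_1(e_2)=c(u),\qquad c(u*v)=u\,\mathrm{sh}(v)(e_1\triangleright e_2)=c(u)\triangleright f_u(c(v)).$$

(iii) With $g_r=\Pi(u_1,\dots,u_r)$, we have $f_{u_1}\cdots f_{u_{r-1}}u_r=g_rS^{r-1}$. Moreover, $g_r^{-1}g$ fixes $e_0,\dots,e_r$. Both formulas follow. ∎

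**Notation.** For a word $A=i_1\cdots i_N$ on $I$ and a state $t$, we put
$$A[t]=f_{t_{i_1}}\cdots f_{t_{i_N}}.$$
Inequalities between such maps are understood pointwise. By Lemma 2.2(i), they can be multiplied on either side, and *deleting factors from a product can only increase it*. We use this without further mention.

## 3. Sweeps

**Definition.** For a word $A=i_1\cdots i_N$ on $I$, the *sweep* $\mathrm{sw}(A)$ is the path
$$(i_1,I\setminus\{i_1\})\cdots(i_N,I\setminus\{i_N\}).$$
For $1\le r\le N$, the *type* of the position $r$ is the $r$th letter of $A$ counted from the right.

In this section we fix $A$ and a state $t$, and we put
$$t^+=t\,\mathrm{sw}(A),\qquad\tau_i=f_{t_i^+},\qquad g=\Pi\bigl(\mathrm{tr}(t,\mathrm{sw}(A))\bigr),\qquad z_r=g(e_r),\qquad\zeta_r=g(\xi_r).$$
Since $g$ is an order preserving automorphism, Lemma 2.1(i) and (ii) also hold for words in the basis $(z_r)$. In that basis, $\zeta_0=z_0=e_0$, and $\zeta_r$ begins with $z_r^{-1}$ for $r\ge1$. For $1\le r\le N$, the letters $z_r^{\pm1}$ are given the type of $r$.

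**Lemma 3.1.** *(i) If $1\le r\le N$ and $r$ is not of type $i$, then $\tau_i(z_r)=z_r$.*

*(ii) If $r<r'$ are consecutive positions of type $i$, then $\tau_i(z_r)=(z_{r+1}\cdots z_{r'-1})\triangleright z_{r'}$.*

*(iii) If $r$ is of type $i$, then $\tau_i(\zeta_{r-1})=\zeta_r$.*

*(iv) We have $A[t](e_0)=\zeta_N$.*

*Proof.* Let $(w_N,\dots,w_1)$ be the trace, and put $G=f_{w_N}\cdots f_{w_1}$. We prove (i)–(iii) by induction on $N$, together with two more statements:

(v) $A[t]=G$, and $Gf_{t_i}=\tau_iG$ for every $i$;

(vi) $c(t_i^+)=(z_1\cdots z_{r-1})\triangleright z_r$ if $r$ is the first position of type $i$.

By (2.3), statement (v) implies (iv). The case $N=0$ is trivial.

Append a letter $k$ to $A$, and mark the new objects with a tilde. The new actor is $t_k^+$. Position $1$ has type $k$, and the old position $r$ becomes $r+1$. By (2.1) and (2.3),
$$\tilde z_1=c(t_k^+),\qquad\tilde z_{r+1}=\tau_k(z_r),\qquad\tilde\zeta_{r+1}=\tau_k(\zeta_r),\qquad\tilde\tau_i\,\tau_k=\tau_k\,\tau_i.$$
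The last equality holds for $i=k$ too, because $\tilde\tau_k=\tau_k$. Thus (i)–(iii) at position $r$ give the same statements at position $r+1$.

At position $1$, statement (i) is the first formula of (2.2), statement (ii) follows by applying $\tau_k$ to (vi), and (iii) is clear. The new (vi) is clear for $i=k$, and follows from (2.2) for $i\ne k$. Finally, $(Ak)[t]=Gf_{t_k}=\tau_kG=\tilde G$, and $\tilde Gf_{t_i}=\tau_k\tau_iG=\tilde\tau_i\tilde G$. ∎

In the next two lemmas, words are reduced words in $z_1,\dots,z_N$.

**Lemma 3.2.** *Assume that $w$ begins with $vz_r^\varepsilon$, where $z_r^\varepsilon$ is its first letter of type $i$. Substitute $M_s\triangleright z_{s'}$ for each generator $z_s$ of type $i$ occurring in $w$. Here $M_s$ has no letter of type $i$, each $s'$ is of type $i$, and $s\mapsto s'$ is injective. Then the result begins with the reduced form of $vM_r$, followed by $z_{r'}^\varepsilon$.*

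*Proof.* It suffices to see that no letter of type $i$ is cancelled. Consider a factor $z_s^\mu\,y\,z_l^\nu$ of $w$ joining two consecutive letters of type $i$. After substitution, the corresponding factor is $z_{s'}^\mu M_s^{-1}yM_lz_{l'}^\nu$. Its extreme letters cancel only if $s=l$, $\mu=-\nu$ and $y=1$. This is impossible, as $w$ is reduced. ∎

**Lemma 3.3.** *Assume that $w$ and $w'$ have a common prefix containing a letter of type $i$, and that $w$ does not involve the last position of type $i$. Then $\tau_i(w)<w'$.*

*Proof.* Let $vz_r^\varepsilon$ be the shortest such prefix. By Lemmas 3.1 and 3.2, the first letter of type $i$ in $\tau_i(w)$ has an index larger than $r$. So $\tau_i(w)$ lies outside the convex set of words beginning with $vz_r^\varepsilon$. That set contains $w$ and $w'$, and we have $\tau_i(w)\le w$. ∎

## 4. Two comparisons

From now on, $I=\{a,b,p,q\}$. We consider the words
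$$X=(qp)^3,\qquad U=Xba,\qquad R=qbpa,$$
$$V=U^{272},\qquad W_0=R^{14}(qp)^{538}R^{14},\qquad W=W_0R.$$
The lengths of $V,W_0,W$ are $2176$, $1188$, $1192$. We also consider the following path of length $8$, and its return:
$$\psi=\bigl((p,\{a\})(q,\{a\})\bigr)^3\,(a,\{p\})\,(b,\{q\}),$$
$$\bar\psi=(b,\{a,p\})\,(a,\{b,q\})\,\bigl((q,\{b,p\})(p,\{b,q\})\bigr)^3.$$

Here is the reason for these choices. After $\mathrm{sw}(V)$ and $\psi$, *two* factors $qp$ will be enough to push a word across the positions of one copy of $U$. After $\mathrm{sw}(W)$ and $\bar\psi$, one factor $U$ will push a word across *three* copies of $qp$. The inequality $3>2$ yields a gain proportional to the length of the sweeps. The next lemma bounds the losses at their ends.

**Lemma 4.1.** *For every state $t$, we have*
$$R^7[t\psi]\le U[t],\qquad U^3[t\bar\psi]\le R[t].$$

*Proof.* Put $s=t\psi$ and $P=f_{s_a}$. We have $s_b=t_b$, $s_p=s_a*t_p$ and $s_q=t_b*t_q$. Formula (2.1) gives
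$$P\,X[t]=X[t]\,f_{t_a},\qquad f_{s_p}P=Pf_{t_p},\qquad f_{s_q}f_{t_b}=f_{t_b}f_{t_q}. \tag{4.1}$$
Hence $R[s]=f_{t_b}f_{t_q}Pf_{t_p}$, which is at most $(qp)[t]$ and at most $f_{t_b}P$. Therefore
$$R^7[s]\le X[t]\,f_{t_b}P\,X[t]=(XbXa)[t]\le U[t].$$

For the second inequality, put $t'=t\bar\psi$, and let $d$ be the state after the first two steps of $\bar\psi$:
$$d_a=t_b*t_a,\qquad d_p=t_b*t_p,\qquad d_b=d_a*t_b,\qquad d_q=d_a*t_q. \tag{4.2}$$
By (2.1), we have $(qa)[d]=f_{d_a}f_{t_q}\le f_{t_q}$ and $(pba)[d]=(bpa)[t]$. So $(qapba)[d]\le R[t]$.

Put $\Gamma=(qp)[d]$. By (2.1), each pair of steps $(q,\{b,p\})(p,\{b,q\})$ preserves the value $\Gamma$ of $qp$. It also replaces the map $f$ attached to $b$ by a map $f'$ satisfying $f'\Gamma=\Gamma f$. Hence
$$(qp)[t']=\Gamma,\qquad t'_a=d_a,\qquad f_{t'_b}\Gamma^3=\Gamma^3f_{d_b}. \tag{4.3}$$
We deduce
$$U^3[t']\le(XaXbXa)[t']=\Gamma^3f_{d_a}\Gamma^6f_{d_b}f_{d_a}\le(qapba)[d]\le R[t].\qquad∎$$

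We come to the main computation. Fix a state $t$, use the notation of Sec. 3 with $A=V$, and put $s=t^+\psi$. The positions form $272$ blocks of eight, with successive types $a,b,p,q,p,q,p,q$. We rename the generators $z_r$ of block $m$ as
$$a_m,\ b_m,\ y_{m,1},\ \dots,\ y_{m,6},$$
and we put $\eta_m=b_m^{-1}a_m^{-1}$.

**Lemma 4.2.** *For $2\le m\le270$, we have $(qp)^2[s](\eta_m)<\eta_{m+1}$.*

*Proof.* For each block $l$, put
$$Y_l=y_{l,1}\cdots y_{l,6},\qquad h_{l,r}=(a_lb_l)\triangleright y_{l,r},\qquad H_l=(a_lb_l)\triangleright Y_l.$$
We first compute $P=f_{s_a}$. Group the letters $y_{l,r}$ into consecutive pairs of types $(p,q)$. Let $(v,w)$ be such a pair. Let $(\tilde v,\tilde w)$ be the next one, conjugated by $a_{l+1}b_{l+1}$ if it lies in the next block. Lemma 3.1 gives
$$\tau_q\tau_p(vw)=\tau_q(w\tilde v)=\tilde v\tilde w,\qquad\tau_q\tau_p(w)=\tilde v\triangleright\tilde w.$$
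So $\tau_q\tau_p$ maps $\langle v,w\rangle$ onto $\langle\tilde v,\tilde w\rangle$. It fixes every $a_l$ and $b_l$. Consequently, for $l<272$, the map $X[t^+]=(\tau_q\tau_p)^3$ sends $Y_l$ to $H_{l+1}$, and sends $\langle y_{l,1},\dots,y_{l,6}\rangle$ onto $\langle h_{l+1,1},\dots,h_{l+1,6}\rangle$.

The map $\tau_a$ fixes $b_l$ and $y_{l,r}$, and sends $a_l$ to $(b_lY_l)\triangleright a_{l+1}$. From the first formula of (4.1), we obtain, for $l<272$,
$$P(b_l)=b_l,\qquad P(h_{l+1,r})=h_{l+1,r},\qquad P(a_l)=(b_lH_{l+1})\triangleright a_{l+1}. \tag{4.4}$$
For $l\ge2$, put
$$\theta_l=(b_{l-1}H_l)^{-1}\triangleright a_{l-1},\qquad\kappa_l=(Y_{l-1}a_l)^{-1}\triangleright b_{l-1}.$$
Then $P(\theta_l)=a_l$ and $\tau_b(\kappa_l)=b_l$. This will allow us to use the other two formulas of (4.1), which here read
$$f_{s_p}P=P\tau_p,\qquad f_{s_q}\tau_b=\tau_b\tau_q. \tag{4.5}$$

In the rest of the proof, we drop the block index $m$ and use a prime for the block index $m+1$. We apply the four factors of $(qp)^2[s]$ in turn.

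*First factor: the word $\omega=f_{s_p}(\eta)$ involves only blocks $m$ and $m+1$, and it begins with $a'b'$.*

We have $\eta=P(b^{-1}\theta^{-1})$. By (4.4) and (4.5),
$$\omega=b^{-1}L^{-1}\,Ha^{-1}H^{-1}\,L,\qquad\text{where }L=P\tau_p(H).$$
Lemma 3.1 gives $\tau_p(Y)=y_1^{-1}Yh'_1$, hence $\tau_p(H)=h_1^{-1}H\cdot((ab)\triangleright h'_1)$. Since $P(ab)=b\,(H'\triangleright a')$, we find $L=h_1^{-1}H\,bEb^{-1}$, with
$$E=(H'\triangleright a')\triangleright h'_1=\bigl(a'b'Y'b'^{-1}a'b'Y'^{-1}\bigr)\triangleright y'_1.$$
Thus
$$\omega=E^{-1}\,C\,E\,b^{-1},\qquad\text{where }C=(b^{-1}H^{-1}h_1H)\triangleright a^{-1}.$$
Here $C$ is a nontrivial word in block $m$, and $E^{-1}$ is a word in block $m+1$ that begins with $a'b'$. This proves the claim.

*Second factor: $f_{s_q}(\omega)<a'b'$.*

Let $w$ be obtained from $\omega$ by substituting $\kappa$ for $b$ and $\kappa'$ for $b'$, so that $\omega=\tau_b(w)$. By Lemma 3.2, $w$ begins with $Y^{-1}b$. We also have $a'b'=\tau_b(w')$, with
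$$w'=a'\kappa'=Y^{-1}bYa'.$$
The common prefix $Y^{-1}$ contains a letter of type $q$, and $w$ involves no block beyond $m+1\le271$. Lemma 3.3 gives $\tau_q(w)<w'$. Apply $\tau_b$ and use (4.5).

*Third factor: $f_{s_p}(a'b')<b'Y'$.*

Put $Q=b^{-1}ab$, so that $\theta'=H'^{-1}QH'$. As $b'Y'=a'^{-1}H'a'b'$, we have
$$a'b'=P\bigl(H'^{-1}QH'b'\bigr),\qquad b'Y'=P\bigl(H'^{-1}Q^{-1}H'QH'b'\bigr).$$
Both arguments of $P$ begin with $H'^{-1}$, because $Q$ lies in another block. That prefix contains a letter of type $p$. Use Lemma 3.3, apply $P$, and use (4.5).

*Fourth factor: $f_{s_q}(b'Y')<\eta'$.*

We have $b'Y'=\tau_b(\kappa'Y')$ and $\eta'=\tau_b(\kappa'^{-1}a'^{-1})$, with $\kappa'=a'^{-1}Y^{-1}bYa'$. Both arguments of $\tau_b$ begin with $a'^{-1}Y^{-1}$, which contains a letter of type $q$. Use Lemma 3.3, apply $\tau_b$, and use (4.5).

Since all the maps involved are order preserving, the four claims give the result. ∎

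**Proposition 4.3.** *For every state $t$, and $s=t\,\mathrm{sw}(V)\,\psi$, we have*
$$W_0[s](e_0)<V[t](e_0).$$

*Proof.* We keep the above notation. The word $\eta_2$ begins with $z_{10}^{-1}$, and $\eta_{271}$ begins with $z_{2162}^{-1}$. Using Lemmas 3.1 and 4.1, and applying Lemma 4.2 for $m=2,\dots,270$, we obtain
$$R^{14}[s](e_0)\le U^2[t^+](e_0)=\zeta_{16}<\eta_2,$$
$$(qp)^{538}[s](\eta_2)<\eta_{271}<\zeta_{2160},$$
$$R^{14}[s](\zeta_{2160})\le U^2[t^+](\zeta_{2160})=\zeta_{2176}=V[t](e_0).$$
Combining the three lines gives the result. ∎

**Proposition 4.4.** *For every state $s$, and $t'=s\,\mathrm{sw}(W)\,\bar\psi$, we have*
$$V[t'](e_0)<W[s](e_0).$$

*Proof.* We now use the notation of Sec. 3 for the word $W=R^{14}(qp)^{538}R^{15}$ and the initial state $s$. The positions $61,\dots,1136$ have types $p,q,\dots,p,q$. For $1\le m\le538$, put
$$\nu_m=z_{59+2m}\,z_{60+2m}.$$
For $m\le537$, Lemma 3.1 gives
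$$\tau_p(\nu_m)=z_{60+2m}z_{61+2m},\qquad\tau_q(z_{60+2m}z_{61+2m})=\nu_{m+1}.$$

Define $d$ from $s^+$ as in (4.2). The subgroup $\langle z_{61},\dots,z_{1136}\rangle$ is fixed pointwise by $\tau_a$ and $\tau_b$. It is therefore fixed pointwise by $f_{d_a}$, since $f_{d_a}\tau_b=\tau_b\tau_a$. We also have $f_{d_p}\tau_b=\tau_b\tau_p$ and $f_{d_q}f_{d_a}=f_{d_a}\tau_q$. Hence $\Gamma=f_{d_q}f_{d_p}$ maps $\nu_m$ to $\nu_{m+1}$ for $m\le537$. By (4.3), we have $U[t']\le\Gamma^3$.

The word $\nu_1$ begins with $z_{61}$, and $\nu_{538}$ begins with $z_{1135}$. Using Lemmas 3.1 and 4.1, we obtain
$$U^{48}[t'](e_0)\le R^{16}[s^+](e_0)\le(qpR^{15})[s^+](e_0)=\zeta_{62}<\nu_1,$$
$$U^{179}[t'](\nu_1)\le\Gamma^{537}(\nu_1)=\nu_{538}<\zeta_{1134},$$
$$U^{45}[t'](\zeta_{1134})\le R^{15}[s^+](\zeta_{1134})\le(R^{14}qp)[s^+](\zeta_{1134})=\zeta_{1192}=W[s](e_0).$$
As $48+179+45=272$, the result follows. ∎

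## 5. The descending sequences

Write $W=i_1\cdots i_{1192}$, and define
$$\pi=\mathrm{sw}(V)\ \psi\ (i_{1192},\emptyset)\cdots(i_2,\emptyset)(i_1,\emptyset).$$
This path has length $2176+8+1192=3376$. Let $\beta=\beta_\pi$ be the braid given by Proposition 1.2.

**Lemma 5.1.** *We have $\beta(e_{1190})<e_{1190}$.*

*Proof.* Take any state $t$, and put $s=t\pi$, $t'=s\bar\pi$ and $s'=t'\pi$. Steps of the form $(i,\emptyset)$ do not change the state, and $\bar\pi$ consists of $\mathrm{sw}(W)\bar\psi$ followed by such steps. Hence
$$t'=s\,\mathrm{sw}(W)\,\bar\psi,\qquad s'=t'\,\mathrm{sw}(V)\,\psi.$$
Propositions 4.3 and 4.4 give
$$W_0[s'](e_0)<V[t'](e_0)<W[s](e_0). \tag{5.1}$$

Put $g=\Pi(\mathrm{tr}(t,\pi))$. By (1.1) and Proposition 1.2, we have $\Pi(\mathrm{tr}(t',\pi))=g\beta$. The sequence $\mathrm{tr}(t,\pi)$ begins with $s_{i_1},\dots,s_{i_{1192}}$, and $\mathrm{tr}(t',\pi)$ begins with the corresponding entries of $s'$. As $W_0$ is the prefix of length $1188$ of $W$, formula (2.3) turns (5.1) into
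$$g\beta(\xi_{1188})<g(\xi_{1192}).$$
With Lemma 2.1(i) and (iii), we conclude
$$\beta(e_{1190})<\beta(\xi_{1188})<\xi_{1192}<e_{1190}.\qquad∎$$

**Proposition 5.2.** *There is a positive braid $\delta$ in $B_{3376}$ such that the words $\beta^k\delta(e_1)$, and hence the braids $\beta^k\delta$, form strictly descending sequences. For every state $t$, all these braids belong to $D(\mathrm{tr}(t,\pi))$.*

*Proof.* Let $\Delta^2=(\sigma_1\cdots\sigma_{3375})^{3376}$ be the central full twist, and put
$$\delta=(\sigma_1\cdots\sigma_{1189})^{-1}\Delta^2.$$
This braid is positive. As $(\sigma_1\cdots\sigma_{1189})^{-1}$ maps $e_1$ to $e_{1190}$, we have
$$\beta^k\delta(e_1)=\Delta^2\beta^k(e_{1190}).$$
By Lemma 5.1 these words are strictly descending, and by Lemma 2.1(iv) so are the braids. Finally, $\beta^k$ acts on $\mathrm{tr}(t,\pi)$ by Proposition 1.2, and a positive braid acts on every sequence. ∎

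This already disproves the conjecture. To reach the constant sequence, we use a version of Dehornoy's absorption property [3], whose counterpart for central duplication is [4, Lemma 3.1]. Write $\vec x_h$ for the sequence consisting of $h$ copies of $x$.

**Lemma 5.3.** *If $u$ is represented by a term of height at most $h$, then $(u,\vec x_h)\sim\vec x_{h+1}$.*

*Proof.* This is trivial for $u=x$. For $u=v*w$, with $v$ and $w$ of height at most $h-1$, induction gives
$$(v*w,\vec x_h)\sim(v*w,v,\vec x_{h-1})\sim(v,w,\vec x_{h-1})\sim(v,\vec x_h)\sim\vec x_{h+1}.\qquad∎$$

*Proof of the main Proposition.* (i) Let $t$ be the state whose four entries equal $x$, and put $T=\mathrm{tr}(t,\pi)$. Only $2184$ steps of $\pi$ change the state, so the entries of $T$ are represented by terms of height at most $2184$. For $n\ge3376+2184=5560$, repeated use of Lemma 5.3 gives a braid $\gamma$ in $B_n$ with
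$$\vec x_n\bullet\gamma=(T,\vec x_{n-3376}).$$
By Proposition 5.2, the braids $\gamma\beta^k\delta$ belong to $D(\vec x_n)$ and are strictly descending.

If $u$ lies in any left cancellative LD-system, the homomorphism mapping $x$ to $u$ transports every elementary move. Hence $D(\vec x_n)\subseteq D(u,\dots,u)$.

(ii) Let $v_k$ be the first entry of $\vec x_n\bullet\gamma\beta^k\delta$. By (LD), the element $u_1*(u_2*(\cdots(u_n*x)\cdots))$ is invariant under the action of braids on $(u_1,\dots,u_n)$. So each $v_k$ is a left divisor of $x^{[n+1]}$.

Since $\Pi(\vec x_n)$ is trivial, (1.1) and (2.3) give $v_k(e_1)=\gamma\beta^k\delta(e_1)$. These words are strictly descending by Proposition 5.2. Lemma 2.1(iv) gives $v_{k+1}<v_k$, which for special braids means $v_{k+1}\sqsubset v_k$. ∎

**Remarks.** (i) Every free LD-system of positive rank contains a copy of $\mathcal A$. So the question on left divisors, raised for any number of generators in [13], has a negative answer in every rank.

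(ii) The exponents in $V$ and $W$ were chosen to keep the estimates at the ends of the sweeps short. We make no claim that $3376$ and $5560$ are optimal, and we do not know the least number of strands for which the conjecture fails.
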